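\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Sym{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\bal{\mathrm{bal}}
\newcommand\var{\mathrm{var}}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\tO{\widetilde{O}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Balancing with nonnegative coefficients]{Balancing permuted copies of graphs and hypergraphs\\ with nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any $t$-uniform hypergraph on $n$ vertices, with $t$ fixed. We show that if the $\lam$-fold complete $t$-uniform hypergraph on the same vertices has a signed decomposition into copies of $H$, then it has a true one, provided the number of copies required is at least $n^t(\log n)^{C}$. The exponent $t$ is best possible. For a large class of graphs we obtain a smaller threshold, governed by the range of the degrees. This solves the graph partition problem of Cameron and Cioab\u{a} for almost every graph $G$: the multigraph $\lam K_n$ decomposes into copies of $G$ if and only if the number of edges of $G$ divides $\lam\binom n2$.
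\end{abstract}

\maketitle

\section{Introduction}

Given a simple $t$-uniform hypergraph $H$ on $[n]=\{1,\dots,n\}$ with $e>0$ edges, an \emph{$H$-design} of index $\lam$ is a list of permuted copies of $H$ that covers every $t$-subset of $[n]$ exactly $\lam$ times. The copies are called \emph{blocks}, and they may be repeated. Their number is
$$b=\frac{\lam}{e}\binom nt .$$
If blocks may have negative multiplicities, the design is \emph{signed}. A signed design with $b$ blocks exists exactly when $b$ is a multiple of the \emph{balancing index} $\bal(H)$. Del Valle and Dukes \cite{dVD} introduced this number and showed how to compute it for all graphs and integer matrices; see also Wilson and Wong \cite{WW}.

Adding all $n!$ copies of $H$ sufficiently often turns a signed design into a true one. Hence every large enough multiple of $\bal(H)$ is the size of an $H$-design. This argument goes back to Graver and Jurkat \cite{GJ} and Wilson \cite{W73,W75}, and the threshold it gives is at least factorial in $n$. We ask for the true threshold. Del Valle and Dukes describe the nonnegative problem as a common extension of the Frobenius problem and the existence problem for block designs. For graphs it was posed by Cameron and Cioab\u{a} \cite{CC}, who gave no bound on the exceptional values of $\lam$ but expected few of them for most graphs. They also asked whether the obvious divisibility conditions give the eventual period for almost all graphs.

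Much is known for special $H$. If $H$ is a fixed hypergraph together with sufficiently many isolated vertices, there are no exceptional values, by theorems of Wilson \cite{W75}, Keevash \cite{Keevash}, and Glock, K\"uhn, Lo and Osthus \cite{GKLO}. Absorption methods also reach certain sparse spanning hypergraphs, such as cycle factors \cite{FL,GJKKO}. For dense $H$, the closest earlier work is that of Kuperberg, Lovett and Peled \cite{KLP}. Their $t$-wise uniform sets of permutations give every $H$ a design with at most $(cn)^{ct}$ blocks, where $c$ is an absolute constant. When $H$ is a clique together with isolated vertices, they obtain every admissible $b$ beyond $(cn/t)^{ct}$.

Our main result determines the worst-case threshold up to a power of $\log n$.

\begin{thm}
\label{thm:hyper}
For each $t\ge2$ there is a constant $C$ with the following property. Let $H$ be any $t$-uniform hypergraph with $n>t$ vertices and at least one edge, and let $b\ge n^t(\log n)^C$. Then an $H$-design with $b$ blocks exists if and only if $\bal(H)\mid b$.
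\end{thm}

In terms of the index, and with a different $C$, the hypothesis reads $\lam\ge e(\log n)^C$. For every $t\ge 2$, the conclusion can fail at $b=\frac12\binom nt$; see Example~\ref{ex:hyper}.

A typical graph has balancing index $n^{2-o(1)}$, so its smallest designs lie just below the range of Theorem~\ref{thm:hyper}. A different method reaches them. Let $\rho(G)$ be the proportion of the $4$-cycles of $K_n$ that contain an odd number of edges of $G$. This is a quantitative form of the primitivity used in \cite{dVD,WW}: a simple graph is primitive exactly when $\rho(G)>0$.

\begin{thm}
\label{thm:graphs}
There is an absolute constant $C$ with the following property. Let $G$ be a graph with $n\ge4$ vertices, maximum degree $\Delta$, minimum degree $\delta$, and $\rho(G)\ge n^{-1/3}$. Suppose
$$b\ge \frac{Cn(\sqrt n+\Delta-\delta)}{\rho(G)}.$$
Then a $G$-design with $b$ blocks exists if and only if $\bal(G)\mid b$.
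\end{thm}

This answers the question of Cameron and Cioab\u{a} in the strongest form, with no exceptional values of $\lam$.

\begin{thm}
\label{thm:almost}
A proportion $1-o(1)$ of the graphs $G$ on $[n]$ have the following property. For every $\lam\ge1$, the multigraph $\lam K_n$ decomposes into copies of $G$ if and only if $|E(G)|$ divides $\lam\binom n2$.
\end{thm}

Section~\ref{sec:prelim} collects notation, standard facts about pods, and two rounding lemmas. Section~\ref{sec:graphs} proves Theorems~\ref{thm:graphs} and~\ref{thm:almost}. There we carry out the variance reduction of \cite{dVD} on the \emph{number} of ways to write a multigraph as a sum of blocks, with a lemma of Razborov from communication complexity supplying the elementary step. Section~\ref{sec:hyper}, which is independent of Section~\ref{sec:graphs}, proves Theorem~\ref{thm:hyper} by rounding a fractional design along a filtration of the module generated by $H$. Section~\ref{sec:concl} summarizes the results and lists some open questions.

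\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and standard algebraic facts}

A (weighted) \emph{$r$-graph} on $[n]$ is a real function $F$ on the $r$-subsets of $[n]$. We write it as a polynomial $\sum_S F(S)x_S$, where $x_S=\prod_{i\in S}x_i$, and we identify a simple hypergraph with its indicator function. The image of $F$ under a permutation $\pi\in\Sym_n$ is $\pi F$. The total weight is $e(F)=\sum_SF(S)$. The average $\overline F$ of all the $\pi F$ has constant value $e(F)/\binom nr$. Thus a signed $H$-design with $b$ blocks is an integer solution of
$$\sum_{\pi\in\Sym_n}c_\pi\,\pi H=b\overline H ,$$
and comparing total weights shows that $\sum c_\pi=b$.

For $s\le r$, the \emph{shadow} $\partial_sF$ is the $s$-graph whose value at $S$ is $\sum_{S'\supseteq S}F(S')$. An \emph{$s$-pod} is an $s$-graph
$$P=(x_{u_1}-x_{v_1})\cdots(x_{u_s}-x_{v_s})$$
on a set $V(P)$ of $2s$ distinct points. The only $0$-pod is the constant $1$. Pods satisfy the three-term relations
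\begin{align}
P'\big[(x_u-x_v)+(x_v-x_y)+(x_y-x_u)\big]&=0,\label{rel1}\\
P''\big[(x_u-x_v)(x_y-x_z)+(x_v-x_y)(x_u-x_z)+(x_y-x_u)(x_v-x_z)\big]&=0,\label{rel2}
\end{align}
where $P'$ and $P''$ are pods avoiding the other points shown.

We use the following facts, valid for $n\ge2r\ge 2s$.
\begin{enumerate}
\item[(A)] The space of $r$-graphs is an orthogonal sum $U_0\oplus\dots\oplus U_r$ of pairwise non-isomorphic, absolutely irreducible $\Sym_n$-modules, where $U_0$ consists of the constants. We write $E_j$ for the projection onto $U_j$. The map $\partial_s$ kills $U_j$ for $j>s$, and for $j\le s$ it maps $U_j$ isomorphically onto the summand $U_j$ of the space of $s$-graphs. The integer matrix $J=\partial_{r-1}^\top\partial_{r-1}$ acts on $U_j$ as the scalar $(r-j)(n-r+1-j)$. (For $r=0$, put $J=0$.) See \cite[Chapter 6]{GM} and \cite{James}.
\item[(B)] The integer $s$-graphs in $U_s$ are precisely the integer combinations of $s$-pods \cite{GJ}.
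\item[(C)] Every real linear relation among $s$-pods is a combination of \eqref{rel1}, \eqref{rel2} and the relations $P+(-P)=0$. Indeed, pods are the polytabloids of shape $(n-s,s)$, and these are the column and Garnir relations \cite[Sections 7--8]{James}.
\end{enumerate}

\subsection{Rounding}

The first lemma is the theorem of Beck and Fiala \cite{BF}, applied to the fractional parts of the coefficients.

\begin{lemma}
\label{lem:BF}
If $y$ is a real combination of integer vectors, each of $1$-norm at most $\ell$, then some integer combination $z$ of the same vectors has $\|z-y\|_\infty\le\ell$.
\end{lemma}

A random vector $\xi$ in a Euclidean space is \emph{$\sigma$-subgaussian} if $\E\exp\ip u\xi\le\exp(\sigma^2\|u\|^2/2)$ for all $u$. A linear map multiplies the parameter $\sigma$ by at most its operator norm. By H\"older's inequality, the parameter of a sum is at most the sum of the parameters, whatever the dependence between the terms. A vector that is conditionally $\sigma$-subgaussian is $\sigma$-subgaussian. Each coordinate of a $\sigma$-subgaussian vector in $\R^m$ exceeds $\sigma a$ in absolute value with probability at most $2\exp(-a^2/2)$.

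\begin{lemma}
\label{lem:round}
For $y\in\R^m$ there is a random $z\in\Z^m$ such that $z-y$ is $1$-subgaussian and $\|z-y\|_\infty<2$. If $\sum y_i$ is an integer, then $\sum z_i=\sum y_i$.
\end{lemma}

\begin{proof}
Round the partial sums of $y$ independently to adjacent integers, preserving their expectations, and let $z$ have the rounded partial sums. The vector of rounding errors is $\frac12$-subgaussian by Hoeffding's lemma. Taking successive differences is a map of norm at most $2$.
\end{proof}

\section{The graph case}
\label{sec:graphs}

In this section $G$ is a graph on $[n]$ with $e$ edges and degrees $d_1,\dots,d_n$. We assume that $n$ is large, that $b\ge n$, and that $\lam=be/\binom n2$ is an integer. Implied constants are absolute. Put
$$\rho=\rho(G),\qquad D=\max(1,\Delta-\delta),\qquad R=n(\sqrt n+D)+\sqrt{bn}\,(\log b)^{3/2}.$$

A \emph{configuration} is a sequence $(\pi_1,\dots,\pi_b)$ of permutations. Its blocks are the graphs $G_i=\pi_iG$, and its \emph{sum} is the multigraph $\sum_iG_i$. The configuration is \emph{regular} if its sum is, in which case the degree is $\lam(n-1)$. As in \cite{dVD}, the \emph{variance} of a multigraph $X$ is
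$$\var(X)=\sum_{u<v}|X(uv)-\lam|.$$
The variance of a configuration is that of its sum.

\subsection{Degrees}

\begin{lemma}
\label{lem:degrees}
Suppose some integer combination of copies of $G$, with coefficient sum $b$, is regular. If $b\ge4nD$, then a regular configuration exists.
\end{lemma}

\begin{proof}
Consider $n\times n$ matrices $A$ with all line sums equal to $b$ and with $\sum_uA_{vu}d_u=2eb/n$ for every $v$. The given combination $\sum c_\pi\pi G$ provides an integer solution $A_{vu}=\sum_{\pi(u)=v}c_\pi$. The constant matrix with entries $b/n$ is a real solution.

The solution space of the homogeneous system is the tensor product of the spaces
$$\Big\{y:\sum y_v=0\Big\}\quad\text{and}\quad\Big\{y:\sum y_u=\sum y_ud_u=0\Big\}.$$
The second is spanned by its vectors of minimal support. Up to scaling, their nonzero entries are $(1,-1)$ or $(d_v-d_w,d_w-d_u,d_u-d_v)$. So the homogeneous solutions are spanned by integer matrices of entrywise $1$-norm at most $4D$. Lemma~\ref{lem:BF} gives an integer solution with all entries at least $b/n-4D\ge0$. By K\H{o}nig's theorem this solution is a sum of $b$ permutation matrices, and these form a regular configuration.
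\end{proof}

\subsection{Switching two points}

We show that there are many ways to exchange two points in some of the blocks while keeping the degrees balanced and the variance small.

\begin{lemma}
\label{lem:signs}
Let $a_1,\dots,a_m\in[-2,2]^n$, where $m\le b$. The proportion of $\xi\in\{\pm1\}^m$ with $\|\sum\xi_ia_i\|_1\le2n^{3/2}$ is at least $\exp(-O(R))$.
\end{lemma}

\begin{proof}
Let $Y=\{y\in[-1,1]^m:\sum y_ia_i=0\}$, and let $\chi(x)$ be the point of $[-1,1]$ nearest to the real number $x$. For $y\in Y$ we have $\|\xi-y\|_1=m-\ip\xi y$. Linear programming duality gives
$$\min_{y\in Y}\|\xi-y\|_1=\max_{\theta\in\R^n}\sum_i\big(1-|\xi_i-\ip\theta{a_i}|\big)\le\sup_{\theta}\sum_i\xi_i\,\chi(\ip\theta{a_i}).$$
Since $\chi(x)=\int_0^1(\one_{x>\tau}-\one_{-x>\tau})\,d\tau$, the right side is at most $2\max_I|\sum_{i\in I}\xi_i|$. Here $I$ ranges over the index sets cut out by open half-spaces, of which there are at most $(m+1)^{n+1}$. By Hoeffding's inequality, at least half of all $\xi$ lie within distance $O(\sqrt{bn\log b})$ of $Y$ in the $1$-norm.

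For such a $\xi$, the distance is attained at a vertex $y$ of $Y$. At most $n$ coordinates of $y$ differ from $\pm1$. Round them independently to $\pm1$, preserving expectations. The result $\xi'$ has $\E\|\sum\xi_i'a_i\|_2^2\le4n^2$, so some outcome has $\|\sum\xi'_ia_i\|_1\le2n^{3/2}$. It differs from $\xi$ in $O(\sqrt{bn\log b})$ places. Hence each $\xi'$ arises from at most $\exp(O(R))$ vectors $\xi$.
\end{proof}

\begin{lemma}
\label{lem:switch}
Let $\omega$ be a regular configuration and let $u\ne v$. Among the $2^b$ configurations obtained by applying $(u\,v)$ to a subset of the blocks, a proportion at least $\exp(-O(R))$ are regular and have variance at most $\var(\omega)+O(R)$.
\end{lemma}

\begin{proof}
Choose one of these configurations in which every block $G_i$ has degree at $u$ at least its degree at $v$. Describe the others by vectors $\xi\in\{\pm1\}^b$, where $\xi_i=-1$ means that $(u\,v)$ is applied to $G_i$. Let $a_i$ be the vector with entries $G_i(uz)-G_i(vz)$, for $z\ne u,v$. For $0\le j\le D$, let $I_j$ be the set of $i$ for which the entries of $a_i$ sum to $j$, and put $\nu_j(\xi)=\sum_{i\in I_j}\xi_i$. Then $\xi$ is regular exactly when $\phi(\nu)=\sum_jj\nu_j$ vanishes at $\nu=\nu(\xi)$.

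We first find a small attainable $\nu$ with $\phi(\nu)=0$. Let $\nu^*$ be the vector belonging to $\omega$. Choosing signs greedily, we find $\nu^0\equiv\nu^*\pmod2$ with entries in $\{0,\pm1\}$ and $|\phi(\nu^0)|\le D$. Pass from $\nu^0$ to $\nu^*$ in as few steps as possible, each step changing one entry by $\pm2$. Whenever the current value of $\phi$ is nonzero, some remaining step changes $\phi$ by an amount of the opposite sign. So the steps can be ordered to keep $|\phi|\le2D$. Deleting the steps between repeated values of $\phi$ leaves at most $4D$ of them. They end at a vector $\nu$ with $\phi(\nu)=0$ and $\|\nu\|_1\le10D$. Each $\nu_j$ lies between $\nu^0_j$ and $\nu_j^*$, so $|\nu_j|\le|I_j|$ and $\nu_j\equiv|I_j|\pmod 2$.

The proportion of $\xi$ with $\nu(\xi)=\nu$ is at least $\prod_j2^{-|\nu_j|}(|I_j|+1)^{-1}$, which is $\exp(-O(R))$. A uniformly random such $\xi$ can be generated in two stages. First give $|\nu_j|$ random members of each $I_j$ the sign of $\nu_j$, and match the remaining members of $I_j$ at random. Then give the two members of each pair opposite signs at random. Condition on the first stage, and apply Lemma~\ref{lem:signs} to the differences $a_i-a_{i'}$ of the pairs. With probability at least $\exp(-O(R))$,
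$$\Big\|\sum\xi_ia_i\Big\|_1\le2n^{3/2}+10Dn=O(R).$$

Finally, the sum of the multiplicities of $uz$ and $vz$ does not depend on $\xi$, while their difference is entry $z$ of $\sum\xi_ia_i$. No other multiplicity changes. Therefore the variance exceeds $\var(\omega)$ by at most $\|\sum\xi_ia_i\|_1$.
\end{proof}

\subsection{Inner products on a rectangle}

Razborov's corruption lemma \cite{Raz}, also proved in \cite[Section 4.6]{KN}, states the following. There are constants $\alpha_0,\eps_0>0$ such that, for all large $\ell$ and any families $\mathcal A,\mathcal B$ of $\ell$-subsets of $[4\ell-1]$, independent uniform $\ell$-subsets $A,B$ satisfy
\begin{equation}
\label{razborov}
\Pr\big(A\in\mathcal A,B\in\mathcal B \bigm| |A\cap B|=1\big)\ge\alpha_0\Pr\big(A\in\mathcal A,B\in\mathcal B\bigm| A\cap B=\emptyset\big)-2^{-\eps_0\ell}.
\end{equation}
A padding argument, of a kind familiar in communication complexity, puts this in the form we need.

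\begin{lemma}
\label{lem:rectangle}
There are constants $\alpha,\eps>0$ such that the following holds for large $m$. For $\mathcal A,\mathcal B\subseteq\{\pm1\}^m$, let $N_j$ count the pairs $(\xi,\zeta)\in\mathcal A\times\mathcal B$ with $\ip\xi\zeta=j$. If $N_j\ge4^m\exp(-\eps m)$, then $N_{j+4}\ge\alpha N_j$.
\end{lemma}

\begin{proof}
Inner products $j$ and $j+4$ correspond to Hamming distances $k=(m-j)/2$ and $k-2$. For small $\eps$, the hypothesis forces $0.4m\le k\le0.6m$. Let $p_i$ be the proportion of all pairs at distance $i$ that lie in $\mathcal A\times\mathcal B$. Then $p_k\ge\exp(-\eps m)$.

Put $\ell=\lfloor m/5\rfloor$. Encode $\ell$-subsets $A,B$ of $[4\ell-1]$ as sign vectors. Extend them to length $m$ by two fixed strings that differ in $k-2\ell$ places. The resulting vectors are at distance $k-2|A\cap B|$. Now apply one uniformly random isometry of $\{\pm1\}^m$ to both, which makes the pair uniform among the pairs at that distance. For each fixed isometry, the event of landing in $\mathcal A\times\mathcal B$ has the product form required in \eqref{razborov}. Averaging over the isometry gives
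$$p_{k-2}\ge\alpha_0p_k-2^{-\eps_0\ell}\ge\tfrac12\alpha_0p_k,$$
provided $\eps$ is small. Since $\binom m{k-2}\ge\frac13\binom mk$, we may take $\alpha=\alpha_0/6$.
\end{proof}

\subsection{Sufficiency}

\begin{prop}
\label{prop:graphs}
There is a constant $C$ such that the following holds for large $n$. Suppose that $\rho\ge n^{-1/3}$, that $b\ge Cn(\sqrt n+D)/\rho$, and that $\lam$ is an integer. If some integer combination of copies of $G$ with coefficient sum $b$ is regular, then a $G$-design with $b$ blocks exists.
\end{prop}

\begin{proof}
The hypotheses give
\begin{equation}
\label{Rsmall}
\frac{R}{\rho b}\le\frac1C+O\big(n^{-1/12}(\log n)^{3/2}\big),
\end{equation}
so this ratio can be made as small as we wish.

Let $Z(X)$ be the number of configurations with sum $X$. Fix $\kappa>0$ with $\alpha\exp(2\kappa)>2$, and choose a regular multigraph $X$ that maximizes
$$Z(X)\exp(-\kappa\,\var(X)).$$
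By Lemma~\ref{lem:degrees}, the set $\Omega$ of configurations with sum $X$ is nonempty. We will show that $X=\lam K_n$.

If $\Gamma\le\Sym_n$ is generated by at most four disjoint transpositions, then $\Gamma^b$ acts freely on configurations, block by block.

\smallskip
\noindent{\sc Claim.} \emph{If $\Omega'\subseteq\Omega$ contains at most a proportion $\eta$ of every $\Gamma^b$-orbit, then $|\Omega'|\le\eta\exp(O(R))|\Omega|$.}
\smallskip

Apply Lemma~\ref{lem:switch} to the generators of $\Gamma$ in turn. In any orbit meeting $\Omega$, a proportion at least $\exp(-O(R))$ of the configurations are regular and have variance at most $\var(X)+O(R)$. Their sums agree with $X$ on all pairs avoiding the points moved by $\Gamma$, so at most $(b+1)^{8n}=\exp(O(R))$ different sums occur. By the choice of $X$, each such sum $X'$ has $Z(X')\le\exp(O(R))Z(X)$. Thus the orbits meeting $\Omega$ contain at most $\exp(O(R))|\Omega|$ configurations altogether, and the claim follows.

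Suppose that $X\ne\lam K_n$. We choose a $4$-cycle as in \cite{dVD}. Since $X-\lam K_n$ has all degrees zero, it contains a walk of three edges whose weights have signs $+,-,+$. If this walk is a triangle, then the vertex meeting both positive edges also meets a negative edge leaving the triangle. In either case there is a path $uvwz$ whose weights are nonzero and alternate in sign. Hence one of the pods $P=\pm(x_u-x_w)(x_v-x_z)$ satisfies
\begin{equation}
\label{vardrop}
\var(X+P)\le\var(X)-2.
\end{equation}
Call a block $G_i$ \emph{odd} if it has an odd number of edges on the $4$-cycle $uvwz$. Equivalently, $\ip P{G_i}=\pm1$.

\smallskip
{\sc Step 1:} At most $|\Omega|/4$ members of $\Omega$ have fewer than $\rho b/64$ odd blocks.

A proportion at most $16/n\le\rho/2$ of all $4$-cycles meet $\{u,v,w,z\}$. So every configuration has a $4$-cycle $u'v'w'z'$, disjoint from this set, on which at least $\rho b/2$ blocks have an odd number of edges. Take $\Gamma=\langle(u\,u'),(v\,v'),(w\,w'),(z\,z')\rangle$. In a random member of the orbit of this configuration, these blocks are odd independently, each with probability at least $1/16$. By Chernoff's bound, a proportion at most $\exp(-\rho b/256)$ of the orbit has fewer than $\rho b/64$ odd blocks. Apply the claim for each of the at most $n^4$ choices of $u'v'w'z'$, and use \eqref{Rsmall}.

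\smallskip
{\sc Step 2:} $Z(X+P)\ge\frac\alpha2Z(X)$.

Now take $\Gamma=\langle(u\,w),(v\,z)\rangle$, which preserves oddness. A \emph{cell} is the set of $4^m$ configurations obtained from a configuration with $m$ odd blocks by letting $\Gamma$ act on those blocks only. Every $\Gamma^b$-orbit is a union of cells. In each cell, choose a base configuration whose odd blocks all have $\ip P{G_i}=1$. Label the members of the cell by pairs $(\xi,\zeta)\in\{\pm1\}^m\times\{\pm1\}^m$, recording where $(u\,w)$ and $(v\,z)$ are applied.

Split the sum of the configuration $(\xi,\zeta)$ into the four simultaneous eigenspaces of $(u\,w)$ and $(v\,z)$. The $(+,+)$ component is constant on the cell. The $(-,+)$ component depends only on $\xi$, and the $(+,-)$ component depends only on $\zeta$. The $(-,-)$ eigenspace is spanned by $P$, and the inner product of the sum with $P$ is a constant plus $\ip\xi\zeta$. Also $\ip PP=4$. So for each cell meeting $\Omega$ there are sets $\mathcal A,\mathcal B$ and an integer $j$ such that, in the notation of Lemma~\ref{lem:rectangle}, exactly $N_j$ members have sum $X$ and exactly $N_{j+4}$ have sum $X+P$.

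By the claim and \eqref{Rsmall}, the cells with $m\ge\rho b/64$ and $N_j<4^m\exp(-\eps m)$ contain at most $|\Omega|/4$ members of $\Omega$. Together with Step 1, this shows that at least half of $\Omega$ lies in cells to which Lemma~\ref{lem:rectangle} applies. Summing over those cells completes Step 2.

\smallskip
The multigraph $X+P$ is regular. Step 2, \eqref{vardrop} and the choice of $\kappa$ now contradict the maximality of $X$.
\end{proof}

A signed design is a regular combination with integer index. Therefore Proposition~\ref{prop:graphs} implies Theorem~\ref{thm:graphs} for large $n$. Each of the finitely many remaining graphs has a finite threshold, and these are covered by enlarging $C$.

\subsection{Some noteworthy cases}

Suppose the differences $d_u-d_v$ have greatest common divisor $1$. Applying a transposition to a copy of $G$ moves $d_u-d_v$ units of degree from one point to another, and both pairs can be chosen freely. It follows that a regular integer combination exists for every coefficient sum $b$.

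\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $G$ be uniformly random. By the inequalities of Chebyshev and Chernoff, we have $\rho\ge1/3$ and $D=O(\sqrt{n\log n})$ with probability $1-o(1)$.

Next, fix a prime $p\le n$ and condition on the graph induced on $[n-1]$. If all degrees are congruent modulo $p$, then the presence or absence of the edge $\{1,n\}$ determines all the other edges at $n$. This has probability at most $2^{2-n}$. Hence the degree differences have greatest common divisor $1$ with probability $1-o(1)$.

Finally, the distribution of $e$ is unimodal, with largest probability $O(1/n)$. So $\Pr(q\mid e)\le1/q+O(1/n)$ for every $q$. Since $\binom n2$ has $n^{o(1)}$ divisors, $\gcd(e,\binom n2)\le n^{1/3}$ with probability $1-o(1)$.

Let $G$ have all these properties, and suppose $e\mid\lam\binom n2$. Then $b=\lam\binom n2/e$ is a positive multiple of $\binom n2/\gcd(e,\binom n2)$, so $b\ge n^{5/3}/3$. This exceeds the threshold $O(n^{3/2}\sqrt{\log n})$ of Proposition~\ref{prop:graphs}, and the design exists. The converse follows by counting edges.
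\end{proof}

When $\rho$ is bounded away from zero, Theorem~\ref{thm:graphs} gives a threshold of order $n^2$ for every degree sequence. This order cannot be lowered.

\begin{ex}
Let $n=6k$ with $k\ge2$, and begin with three disjoint copies of $K_{2k}$. Join a vertex $u$ of the first to a vertex $v$ of the second. From the third, delete two edge-disjoint matchings of sizes $k$ and $k-1$, and join their ends to $u$ and to $v$, respectively. The resulting graph has $e=k(n-1)$, and $\rho$ is bounded away from zero. All degrees are $2k-1$, except that $u$ and $v$ have excesses $2k+1$ and $2k-1$.

For $b=3kj$, the index $\lam=kj$ is an integer. A regular combination exists because the excesses are coprime. Since $\rho>0$, each $2$-pod is a signed sum of four copies of $G$, so fact (B) gives a signed design. In a true design, a point that plays the roles of $u$ and $v$ in $y$ and $z$ blocks, respectively, satisfies
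$$(2k+1)y+(2k-1)z=2kj.$$
For odd $j$, this makes $y-z$ a nonzero multiple of $2k$, which forces $j\ge2k-1$. Hence $b=3k(2k-3)\sim n^2/6$ is a multiple of $\bal(G)$ for which no design exists.
\end{ex}

\section{General hypergraphs}
\label{sec:hyper}

Now fix $t$, and let $H$ be any simple $t$-graph on $[n]$ with at least one edge. As before, we may assume that $n$ is large. Implied constants depend only on $t$, and $\tO(x)$ means at most $x(\log n)^{O(1)}$. An event holds \emph{with high probability} if it fails with probability $n^{-\omega(1)}$, so that we may intersect polynomially many such events.

The plan is to set aside $\tO(n^t)$ blocks, extend them to a fractional design, and round the fractional part. We then remove the rounding error from $U_1,\dots,U_t$ in turn, by small changes to the multiplicities of the reserved blocks. The use of a reserve is the idea of absorption, as in \cite{GKLO,Keevash}. Here, however, a single block may have order $n^t$ edges, and we have no explicit list of divisibility conditions to work from.

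\subsection{Links and the local group}

For an $s$-pod $P=\prod(x_{u_i}-x_{v_i})$, define the group ring element
$$\Box_P=\prod_{i=1}^s\big(1-(u_i\,v_i)\big).$$
It kills every $x_S$ for which $S$ does not contain exactly one point from each pair. On $s$-graphs it therefore acts by $\Box_PF=\ip PF P$.

Let $M_s$ be the group generated by all $\Box_P\pi H$, where $P$ is an $s$-pod and $\pi\in\Sym_n$. Then
$$M_1\supseteq M_2\supseteq\dots\supseteq M_{t+1}=0.$$
Since transpositions generate $\Sym_n$, the group $M_1$ consists of all integer combinations of copies of $H$ with coefficient sum zero.

Fix $s$ with $1\le s\le t$, and put $r=t-s$ and $m=n-2s$. We can write $\Box_P\pi H=Pf$, where $f$ is an integer $r$-graph on $[n]\setminus V(P)$ with weights at most $2^s$ in absolute value. Any copy of such an $f$ on $[m]$ is called a \emph{link}. Conversely, if a link $f$ is placed in any way on the complement of any $s$-pod $P$, then $Pf=\Box_P\pi H$ for some $\pi$. Directly from the definitions,
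\begin{equation}
\label{shadows}
\partial_{s-1}(Pf)=0,\qquad\partial_s(Pf)=e(f)P,\qquad P\overline f\in U_s .
\end{equation}
The last statement holds because $P\overline f$ is a multiple of $\partial_s^\top P$. In particular, $M_s\subseteq U_s\oplus\dots\oplus U_t$.

Let $L_s$ be the group generated by the links. The \emph{local group} $\Lambda_s$ is the quotient of $L_s$ by all the differences $f-\pi f$, for $f\in L_s$ and $\pi\in\Sym_m$. It plays a role like that of the local lattice in \cite{dVD}.

For a transposition $\tau$ outside $V(P)$ we have $P(f-\tau f)\in M_{s+1}$. So the class
$$[P,f]\in M_s/M_{s+1}$$
of $Pf$ depends only on $P$ and on the class of $f$ in $\Lambda_s$, and it is additive in $f$.

For fixed $f$, the classes $[P,f]$ satisfy both three-term relations. This is immediate for \eqref{rel2}, whose pods have the same points. For \eqref{rel1}, place all but one vertex of $f$ outside $V(P')\cup\{u,v,y\}$. Putting the last vertex at a point $z$ gives an $r$-graph $f_z=f'+x_zf''$, with $f'$ and $f''$ independent of $z$. Then
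$$(x_u-x_v)f_y+(x_v-x_y)f_u+(x_y-x_u)f_v=0 .$$

We do not compute $\Lambda_s$. It is enough to know that it has few generators and small relations. The following lemma is a weak relative of the integral double centralizer theorem of Bowman, Doty and Martin \cite{BDM}.

\begin{lemma}
\label{lem:saturation}
There is a positive integer $\gamma=\gamma(r)$ with the following property, for all $m\ge2r$. If an integer matrix $B$ acts on the $r$-graphs on $[m]$ and preserves each $U_j$, then $\gamma B$ is the action of an element of $\Z[\Sym_m]$.
\end{lemma}

\begin{proof}
By (A), applied within a set of $2r$ points, there is a positive integer $c=c(r)$ such that $cx_S$ is the shadow of an integer $r$-graph whenever $|S|\le r$.

Suppose $B$ vanishes on $U_0,\dots,U_{j-1}$. Since $B$ preserves the kernel of $\partial_j$, there is a map $B'$ on $j$-graphs with $B'\partial_j=\partial_jB$. The matrix $cB'$ is integral, and its rows and columns lie in $U_j$. The integer points of $U_j$ form a direct summand of the group of integer $j$-graphs. So (B) shows that $cB'$ is an integer combination of matrices $PQ^\top$, with $P$ and $Q$ both $j$-pods. If $\pi Q=P$, then $PQ^\top$ is the action of $\Box_P\pi$ on $j$-graphs.

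Subtract the corresponding element of $\Z[\Sym_m]$ from $cB$. The result is an integer matrix that preserves every summand and vanishes on $U_0,\dots,U_j$. Doing this for $j=0,\dots,r$ proves the lemma with $\gamma=c^{r+1}$.
\end{proof}

\begin{lemma}
\label{lem:local}
There is a positive integer $\kappa=O(1)$ such that the following hold in $\Lambda_s$.
\begin{enumerate}
\item[(a)] $\kappa\,e(g)f=\kappa\,e(f)g$ for all $f,g\in L_s$.
\item[(b)] $\kappa\binom mrf=0$ whenever $e(f)=0$.
\item[(c)] $\Lambda_s$ is generated by $\tO(1)$ links.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\Z[\Sym_m]$ acts on $\Lambda_s$ as multiplication by its coefficient sum, which is also its eigenvalue on $U_0$. Put $\kappa=\gamma\,r!^2$.

(a) Let $\mu_j=(r-j)(m-r+1-j)$ be the eigenvalues of $J$. They are distinct. Put $p(x)=\prod_{j=0}^r(x-\mu_j)$, and expand the B\'ezoutian
$$\frac{p(x)-p(y)}{x-y}=\sum_{i,k}q_{ik}x^iy^k,\qquad q_{ik}\in\Z.$$
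Fix an $r$-set $S$ and define the integer matrix $B_g=\sum q_{ik}J^ix_Sg^\top J^k$. The B\'ezoutian vanishes at pairs of distinct eigenvalues, so
$$B_gf=\sum_{j=0}^rp'(\mu_j)\,\ip g{E_jf}\,E_jx_S .$$
This formula shows that $B_g$ preserves each $U_j$ and that $B_gf=B_fg$. We have $\mu_0-\mu_j=j(m+1-j)$, and hence $p'(\mu_0)=r!^2\binom mr$. Thus $B_g$ acts on $U_0$ as $r!^2e(g)$. By Lemma~\ref{lem:saturation}, the element $\gamma B_gf$ lies in $L_s$ and has class $\kappa\,e(g)f$. By symmetry its class is also $\kappa\,e(f)g$.

(b) Apply Lemma~\ref{lem:saturation} to the all-ones matrix, which kills $f$ and acts on $U_0$ as $\binom mr$.

(c) For $\ell\in\{2,3\}$, let $\Gamma_\ell$ be a Sylow $\ell$-subgroup of $\Sym_m$. It acts on the leaves of a forest of $O(\log m)$ complete $\ell$-ary trees, by independent rotations at the inner nodes. The pointwise stabilizer of at most $r$ leaves is transitive on the leaves of each maximal subtree avoiding them, and there are $O(\log m)$ such subtrees. So $\Gamma_\ell$ has $\tO(1)$ orbits on $r$-sets, and its invariants in $L_s$ have rank $\tO(1)$.

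The invariant $\sum_{\pi\in\Gamma_\ell}\pi f$ has class $|\Gamma_\ell|f$, and the two group orders are coprime. Hence the invariants of $\Gamma_2$ and $\Gamma_3$ together generate $\Lambda_s$, which therefore has $\tO(1)$ generators. By (a) or (b), the quotient of $\Lambda_s$ by one suitable link has exponent $O(n^r)$, and so has order $\exp(\tO(1))$. Finally, every generating set of a finite group $\Gamma$ contains a generating subset of size at most $\log_2|\Gamma|$.
\end{proof}

\subsection{A sparse family of pods}

Call a list of $s$-pods \emph{thin} if each monomial $x_S$ occurs in $\tO(1)$ of its members. A thin list has $\tO(n^s)$ members. The next proof uses colour-coding \cite{AYZ}.

\begin{lemma}
\label{lem:thin}
There is a thin list $\cP_0$ such that every $s$-pod can be rewritten, using \eqref{rel1}, as a signed sum of $\tO(1)$ members of $\cP_0$.
\end{lemma}

\begin{proof}
Say that a colouring of $[n]$ with $s$ colours \emph{fits} a pod if both points of the $i$th pair have colour $i$, for every $i$. A random colouring fits a given pod with probability $s^{-2s}$. So there are $O(\log n)$ colourings such that every pod is fitted by one of them.

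On each colour class of each of these colourings, choose a spanning tree with maximum degree at most $3$ and diameter $O(\log n)$. Let $\cP_0$ consist of the pods formed by taking one tree edge from each class of one colouring. Each monomial occurs at most $3^s$ times per colouring. To rewrite a pod, take a colouring that fits it, and expand each factor along the tree path joining its two points.
\end{proof}

We can now convert a small real representation of a shadow into a small integer representation modulo $M_{s+1}$.

\begin{lemma}
\label{lem:integer}
Let $\cP\supseteq\cP_0$ be a list of $s$-pods. Let $f_1,\dots,f_k$ be links generating $\Lambda_s$, with $k=\tO(1)$, and with $e(f_1)\ne0$ unless all links have total weight zero. Suppose $w\in M_s$ and
$$\partial_sw=e(f_1)\sum_{P\in\cP}y_PP$$
for a real vector $y$. Then the class of $w$ in $M_s/M_{s+1}$ equals $\sum_{P,j}c_{P,j}[P,f_j]$ for some integers with
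$$|c_{P,j}|\le\|y\|_\infty+\tO(n^{t-s}).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin}, the classes $[P,f_j]$ with $P\in\cP$ generate $M_s/M_{s+1}$. Start with any integer representation $c$ of the class of $w$. If all links have total weight zero, reduce each coefficient by Lemma~\ref{lem:local}(b), and we are done.

Otherwise put $y'_P=\sum_jc_{P,j}e(f_j)/e(f_1)$. By \eqref{shadows}, the vector $y-y'$ is a real relation among the members of $\cP$. For each pod $Q$, let $\psi(Q)\in\Z^{\cP}$ be its expansion from Lemma~\ref{lem:thin}, chosen so that $\psi(-Q)=-\psi(Q)$. By (C), the real relations among the members of $\cP$ are spanned by the images under $\psi$ of the three-term relations, together with the vectors $P-\psi(P)$ for $P\in\cP$. These are integer vectors of $1$-norm $\tO(1)$, and they remain relations among the classes $[P,f_1]$. By Lemma~\ref{lem:BF}, we may add an integer combination of them to $(c_{P,1})_P$ so that $\|y'-y\|_\infty=\tO(1)$.

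Next use Lemma~\ref{lem:local}(a) to reduce each $c_{P,j}$ with $j\ge2$ modulo $\kappa\,e(f_1)$. This changes $c_{P,1}$ but not $y'_P$. Afterwards $|c_{P,j}|\le\kappa|e(f_1)|$ for $j\ge2$, and hence
$$|c_{P,1}|\le|y'_P|+\kappa\sum_{j\ge2}|e(f_j)|.$$
Every link has $|e(f_j)|=O(n^{t-s})$, so the bound follows.
\end{proof}

\subsection{Random copies}

Let $F$ be a nonzero weighted hypergraph of uniformity at most $t$, on between $2t$ and $n$ points. Its copies span the sum $W_F$ of those $U_j$ with $E_jF\ne0$. Define the \emph{$F$-norm} on $W_F$ by rescaling the inner product on each summand so that $\|E_jF\|^2=\dim U_j$. For uniformly random $\pi$, fact (A) and the Schur orthogonality relations give
\begin{equation}
\label{isotropy}
\E\ip u{\pi F}^2=\|u\|^2\quad(u\in W_F),\qquad\|\pi F\|^2=\dim W_F .
\end{equation}

A \emph{batch} is a list of independent random permutations whose distributions average to the uniform distribution.

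\begin{lemma}
\label{lem:frame}
Let $\pi_1,\dots,\pi_B$ be a batch with $B\ge d(\log n)^4$, where $d=\dim W_F$. Define $T:\R^B\to W_F$ by $Ty=\sum y_i\pi_iF$. In the $F$-norm, each of the following holds with high probability.
\begin{enumerate}
\item[(a)] $\|T\|\le\sqrt{2B}$, and $T$ has a right inverse $T^+$ of norm at most $\sqrt{2/B}$ whose rows have norm at most $2\sqrt d/B$.
\item[(b)] For any fixed $u\in W_F$, we have $|\ip u{T\one-B\overline F}|\le\|u\|\sqrt B\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{isotropy}, the operator $TT^*$ is a sum of independent positive semidefinite operators of norm $d$, and its expectation is $BI$. By the matrix Chernoff bound \cite[Theorem 1.1]{Tropp}, its eigenvalues lie in $[B/2,2B]$ except with probability at most $2d\exp(-B/8d)$. Take $T^+=T^*(TT^*)^{-1}$, whose rows are the vectors $(TT^*)^{-1}\pi_iF$. This proves (a).

The independent variables $\ip u{\pi_iF}$ have total mean $B\ip u{\overline F}$ and total variance at most $B\|u\|^2$. Each is at most $\|u\|\sqrt d$ in absolute value. So (b) follows from Bernstein's inequality.
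\end{proof}

\begin{lemma}
\label{lem:weights}
Let $F$ be an $r$-graph, where $0\le r\le t$, and let $B\ge n^r(\log n)^4$ be polynomially bounded in $n$. Take independent uniform permutations $\pi_1,\dots,\pi_{2B}$. With high probability there are weights $p_i\in[1/4B,1/B]$ such that $\sum p_i=1$ and $\sum p_i\pi_iF=\overline F$.
\end{lemma}

\begin{proof}
Adding a constant to $F$ does not affect the conclusion, so assume $e(F)\ne0$. Let $T_1$ and $T_2$ be the maps belonging to the two halves of the list. On these halves use the weight vectors
$$\frac1{2B}\Big(\one-T_1^+(T_2\one-B\overline F)\Big)\quad\text{and}\quad\frac1{2B}\Big(\one-T_2^+(T_1\one-B\overline F)\Big).$$
The weighted sum of the copies is $\overline F$, and comparing total weights gives $\sum p_i=1$. The halves are independent, so Lemma~\ref{lem:frame}(b) applies to one half with $u$ a row of the right inverse for the other. It shows that every entry subtracted from $\one$ is at most $2/\log n$ in absolute value.
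\end{proof}

Put $N=\lceil n^t(\log n)^4\rceil$. A \emph{gadget} is an expression $g=\pm\pi_1H\pm\dots\pm\pi_qH$ with $q\le4^t$. A list of independent random gadgets is \emph{spread} if the distributions of all the permutations occurring in it sum to at most $\tO(n^t)$ times the uniform distribution.

Given a spread list, collect the first permutation of every gadget, then the second, and so on. This gives at most $4^t$ lists of independent permutations. Each can be padded to a batch of some size $B$ with $N\le B=\tO(n^t)$, by adding independent permutations that make up the deficit from $B$ times the uniform distribution. We call these the \emph{padded batches}. Lemma~\ref{lem:frame}(a) then shows that, with high probability,
\begin{equation}
\label{synthesis}
\Big\|\sum_iy_ig_i\Big\|\le\tO(n^{t/2})\,\|y\|_2\quad\text{in the $H$-norm, for all real $y$.}
\end{equation}

\subsection{Descending one level}

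In the next statement, the gadgets are sampled first and then held fixed. The randomness of $w$ and $z$ comes afterwards.

\begin{prop}
\label{prop:descent}
For each $s$ with $1\le s\le t$, there is a spread list of gadgets $g_i\in M_s$ which, with high probability, has the following property. Let $w$ be a random element of $M_s$ that is $\tO(n^{t/2})$-subgaussian in the $H$-norm. Then there is a random integer vector $z$ such that
$$w'=w-\sum_iz_ig_i$$
lies in $M_{s+1}$ and is $\tO(n^{t/2})$-subgaussian, and $\|z\|_\infty=\tO(1)$ with high probability. The bounds in the conclusion depend only on $t$ and the bound in the hypothesis.
\end{prop}

\begin{proof}
We use gadgets of two kinds. Both lists will be spread, so we may assume \eqref{synthesis}.

\smallskip
{\sc Step 1:} Shrinking the component in $U_s$.

If $E_sH=0$, then all links have total weight zero by \eqref{shadows}. In that case skip this step, and put $w^*=w$, $\cP=\cP_0$ and $y=0$. Assume now that $E_sH\ne0$.

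A \emph{cube} is a gadget $(1-\sigma_1)\cdots(1-\sigma_s)\pi H$, where the $\sigma_i$ are involutions with disjoint supports. If $\sigma$ and $\sigma'$ have disjoint supports, then
$$1-\sigma\sigma'=(1-\sigma)+(1-\sigma')\sigma.$$
So dividing the transpositions of one $\sigma_i$ into two halves splits a cube into a sum of two cubes. Repeated splitting shows that every cube lies in $M_s$.

Let each $\sigma_i$ consist of $q=\lfloor n/2s\rfloor$ transpositions. Then $2^{-s}\prod(1-\sigma_i)$ is an orthogonal projection. On $s$-graphs its image contains $q^s$ pods with no monomials in common. Its rank on $U_s$ is therefore at least a constant multiple of $\dim U_s$. Averaging over $\pi$, we find a cube $h_0$ for which $\|E_sh_0\|$ is at least a constant multiple of $\|E_sH\|$. Split it repeatedly, each time keeping the part with the larger component in $U_s$. This gives cubes $h_0,\dots,h_\ell$, with $\ell=O(\log n)$, such that the ratios $a_i=\|E_sh_i\|/\|E_sH\|$ satisfy
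$$1/a_0=O(1),\qquad a_{i+1}\ge a_i/2.$$
The last cube has the form $h_\ell=Qf_1$ for a pod $Q$ and a link $f_1$. Since $a_\ell>0$, we have $e(f_1)\ne0$.

For each $i$, take as gadgets $N$ independent uniformly permuted copies of $h_i$. Every permutation occurring in them is uniform, so they form a spread list. Let $T_i$ send a vector in $\R^N$ to the corresponding combination of these gadgets. On $U_s$, the $H$-norm is $a_i$ times the $(E_sh_i)$-norm. By Lemma~\ref{lem:frame}(a), we may assume that $\|E_sT_i\|\le a_i\sqrt{2N}$ and that $E_sT_i$ has a right inverse $R_i$ on $U_s$ with $\|R_i\|\le a_i^{-1}\sqrt{2/N}$.

Put $w_0=w$. For $i=0,\dots,\ell$, let $y^{(i)}=R_iE_sw_i$, round it to $z^{(i)}$ by Lemma~\ref{lem:round}, and put $w_{i+1}=w_i-T_iz^{(i)}$. Then
$$E_sw_{i+1}=E_sT_i\big(y^{(i)}-z^{(i)}\big)$$
is $a_i\sqrt{2N}$-subgaussian. Hence $y^{(i)}$ is $4$-subgaussian for $i\ge1$, while $y^{(0)}$ is $\tO(1)$-subgaussian by hypothesis. It follows that each $z^{(i)}$ is $\tO(1)$-subgaussian, and so has entries $\tO(1)$ with high probability. By \eqref{synthesis}, the element $w^*=w_{\ell+1}$ of $M_s$ is $\tO(n^{t/2})$-subgaussian.

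The equivariant map $\partial_s/e(f_1)$ sends $E_sh_\ell$ to $Q$, so it is an isometry from the $(E_sh_\ell)$-norm to the $Q$-norm. Thus $\partial_sw^*/e(f_1)$ is $\sqrt{2N}$-subgaussian in the $Q$-norm. A list of $\lceil n^s(\log n)^4\rceil$ uniformly random $s$-pods is, with high probability, thin and as in Lemma~\ref{lem:frame}(a). Fix one such list before sampling any gadgets, and let $\cP$ be its union with $\cP_0$. The right inverse for this list gives
$$\partial_sw^*=e(f_1)\sum_{P\in\cP}y_PP,$$
where $y$ is $O(n^{(t-s)/2})$-subgaussian. In particular, $\|y\|_\infty=\tO(n^{t-s})$ with high probability.

\smallskip
{\sc Step 2:} Constructing pools.

By Lemma~\ref{lem:local}(c), choose links $f_1,\dots,f_k$ generating $\Lambda_s$, with $k=\tO(1)$, keeping the link $f_1$ from Step 1 if there is one. Put $B=\lceil n^{t-s}(\log n)^4\rceil$. For each $P\in\cP$ and each $j$, take a \emph{pool} of $2B$ gadgets $Pf_j$, with $f_j$ placed independently and uniformly on $[n]\setminus V(P)$. We must write these in terms of copies of $H$ so that they are spread.

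Let $\Box_{Q_j}H=Q_jf_j$, for a suitable pod $Q_j$ and placement of $f_j$. A gadget in the pool is $\Box_P\pi H$, where $\pi$ is uniform among the permutations taking the points of $Q_j$ to the corresponding points $u_i,v_i$ of $P$. For each gadget, choose distinct points $o_1,\dots,o_s$ outside $V(P)$ uniformly at random.

The alternating sum of the six permutations of $\{u_i,v_i,o_i\}$ kills every hypergraph, since every subset of three points is fixed by a transposition. So in $\Box_P$ we may replace $1-(u_i\,v_i)$ by a signed sum of the four permutations of these points that move $o_i$. This expresses the gadget through $4^s$ permutations $\tau\pi$.

Each of these $4^s$ permutations sends a prescribed point in the $i$th pair of $Q_j$ to a prescribed one of $u_i,v_i$, and sends the other point of that pair to $o_i$. In particular, $\tau\pi$ determines $o_1,\dots,o_s$ and $\pi$. It is therefore uniform on a set of at least $(n-2s)!\,(n-3s)^s\ge\frac12(n-s)!$ permutations. All of them map a prescribed $s$-subset of $V(Q_j)$ onto an $s$-set whose monomial occurs in $P$. Since $\cP$ is thin, the sum of these distributions over $P\in\cP$ is at most $\tO(n^s)$ times uniform. Multiplying by $4^s\cdot2Bk$ shows that the pools form a spread list.

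By Lemma~\ref{lem:weights} and \eqref{shadows}, we may assume that every pool has weights $p_g\in[0,1/B]$ with
\begin{equation}
\label{pure}
\sum_gp_g=1,\qquad\sum_gp_g\,g=P\overline{f_j}\in U_s .
\end{equation}

\smallskip
{\sc Step 3:} Removing the class modulo $M_{s+1}$.

Apply Lemma~\ref{lem:integer} to $w^*$, obtaining integers $c_{P,j}$. Independently in each pool, use Lemma~\ref{lem:round} to round the numbers $c_{P,j}p_g$ to integers $z_g=c_{P,j}p_g+\xi_g$ with sum $c_{P,j}$. With high probability $|c_{P,j}|=\tO(n^{t-s})$ for all $P$ and $j$, and then $|z_g|=\tO(1)$.

Every gadget in the pool has class $[P,f_j]$. Hence $w'=w^*-\sum z_gg$ lies in $M_{s+1}$, and so $E_sw'=0$. Using \eqref{pure}, we obtain
$$w'=(I-E_s)w'=(I-E_s)\Big(w^*-\sum_g\xi_gg\Big).$$
The vector $\xi$ is $1$-subgaussian, so $w'$ is $\tO(n^{t/2})$-subgaussian by \eqref{synthesis}.
\end{proof}

\subsection{Sufficiency}

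\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
The divisibility condition is clearly necessary, so suppose $\bal(H)\mid b$.

Sample the gadgets of Proposition~\ref{prop:descent} for $s=1,\dots,t$, together with their padded batches. Let $A$ be the sum of the copies $\pi H$ over all permutations $\pi$ in all these batches, each taken with coefficient $+1$. Let $B^*=\tO(n^t)$ be the number of these copies. Independently, take $2N$ uniformly random copies of $H$. Let $T$ be their map from Lemma~\ref{lem:frame} and $p$ their weight vector from Lemma~\ref{lem:weights}. Apply Lemma~\ref{lem:frame}(b) to each padded batch, with $u$ a row of $T^+$. This gives
$$\|T^+(A-B^*\overline H)\|_\infty=\tO(1)$$
with high probability. Fix an outcome in which all of these high-probability statements hold.

Suppose we start from any $2\sqrt N$-subgaussian element $w$ of $M_1$, and apply Proposition~\ref{prop:descent} for $s=1,\dots,t$. Since $M_{t+1}=0$, with high probability we obtain
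\begin{equation}
\label{absorbed}
w=\sum_gz_gg,\qquad|z_g|\le L,
\end{equation}
where the sum is over all the gadgets. The integer $L=\tO(1)$ depends only on $n$ and $t$.

Now define
$$y=(b-LB^*)\,p-L\,T^+(A-B^*\overline H).$$
Then $Ty=b\overline H-LA$. Comparing total weights shows that $\sum y_i=b-LB^*$, which is an integer. Moreover,
$$y_i\ge\frac{b-LB^*}{4N}-\tO(1)\ge2,$$
provided that $b\ge n^t(\log n)^C$ with $C$ large enough. Round $y$ by Lemma~\ref{lem:round} to a nonnegative integer vector $z^0$ with the same sum, and put
$$w=T(y-z^0)=b\overline H-LA-Tz^0 .$$
This vector is $2\sqrt N$-subgaussian. Since $\bal(H)\mid b$, the hypergraph $b\overline H$ is an integer combination of copies of $H$ with coefficient sum $b$. Therefore $w\in M_1$, and some outcome satisfies \eqref{absorbed}. For that outcome,
$$b\overline H=Tz^0+LA+\sum_gz_gg .$$
Each occurrence of a copy of $H$ in a gadget $g$ is matched by its own term of $A$, and these together have coefficient $L\pm z_g\ge0$. All other coefficients are nonnegative integers as well. So the right side is an $H$-design with $b$ blocks.
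\end{proof}

\subsection{Sharpness}

\begin{ex}
\label{ex:hyper}
Let $t\ge2$, let $n\ge2t^2$ be a multiple of $2\cdot t!$, and put $\eps=(-1)^{t-1}$. Then $\binom{n-1}{t-1}=2tk+\eps$ for some integer $k$. Begin with the star consisting of all $t$-sets through one point, its centre. Form $H$ by adding one further edge if $\eps=1$, and by deleting one edge if $\eps=-1$. Call that $t$-set \emph{special}. Take
$$b=\frac12\binom nt=nk+\frac{\eps n}{2t},\qquad\lam=tk+\eps .$$

Two copies of $H$ with the same centre differ only in their special sets. Such differences generate all integer $t$-graphs of total weight zero. One of these is $b\overline H-bH$, so a signed design exists and $\bal(H)\mid b$.

Suppose there were a true design, with point $i$ the centre of $k+\eps y_i$ blocks. The integers $y_i$ sum to $n/2t\ge t$, so the $t$ largest of them sum to at least $t$. Let $S$ be the corresponding set of points, and suppose $S$ is special in $c\ge0$ blocks. Then $S$ is covered
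$$tk+\eps\Big(c+\sum_{i\in S}y_i\Big)\ne tk+\eps$$
times, a contradiction.
\end{ex}

\section{Conclusion}
\label{sec:concl}

The balancing index decides the existence of an $H$-design once the number of blocks exceeds $n^t$ by a power of $\log n$, whatever $H$ may be. For almost all graphs it decides existence outright. Table~\ref{table} places these results beside the earlier ones.

\begin{table}[htbp]
\begin{tabular}{lll}
\hline
setting & admissible $b$ realized & reference\\
\hline
fixed hypergraph, many isolated vertices & all & \cite{GKLO,Keevash,W75}\\
clique with isolated vertices & $b\ge(cn/t)^{ct}$ & \cite{KLP}\\
every $t$-uniform hypergraph & $b\ge n^t(\log n)^C$ & Theorem~\ref{thm:hyper}\\
graphs with $\rho\ge n^{-1/3}$ & $b\ge Cn(\sqrt n+\Delta-\delta)/\rho$ & Theorem~\ref{thm:graphs}\\
almost every graph & all & Theorem~\ref{thm:almost}\\
\hline
\end{tabular}
\medskip
\caption{Ranges in which a signed design guarantees a true one}
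\label{table}
\end{table}

A power of $\log n$ remains between Theorem~\ref{thm:hyper} and Example~\ref{ex:hyper}. We expect that a constant multiple of $n^t$ is always enough, but we have proved this only for graphs with $\rho$ bounded away from zero.

We also do not know whether the term $\sqrt n$ in Theorem~\ref{thm:graphs} is needed. It enters only through Lemma~\ref{lem:signs}. An analogue of Theorem~\ref{thm:almost} for $t\ge3$ seems likely as well. The method of Section~\ref{sec:graphs} would then require a replacement for Lemma~\ref{lem:rectangle} with $t$ sign vectors, and a stronger form of Lemma~\ref{lem:signs}.

Finally, one can ask for the threshold in the full matrix setting of \cite{dVD}, starting with directed graphs. The spaces $U_j$ then occur with multiplicity, and the commutativity behind Lemma~\ref{lem:local}(a) is no longer available.

\end{document}
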